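\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A Kruskal--Katona theorem for\\ sums of Laplacian eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Brouwer's inequality, proved by Kothari and Tudose (2026), bounds the sum $S_k$ of the $k$ largest Laplacian eigenvalues of a graph with $m$ edges by $m+\binom{k+1}{2}$.
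We study the largest possible value of $S_k$ for simplicial complexes of dimension $r\ge2$ with $m$ facets.
Writing $k=\binom yr$ with $y$ real, we prove that
\[
  S_k\le rm+\binom{y+1}{r+1}
\]
for all $k\geq k_0(r)$, with equality only for the complete complex on $y+1$ vertices.
For $r=1$ this formula is Brouwer's inequality, and for complexes of rank at most $k$ it is the rank form of the Kruskal--Katona theorem.
We also determine the maximum of $S_k$ asymptotically for all $m\le k^2/2$.
It passes through $r$ linear phases, whose breakpoints are given by the joints theorem of incidence geometry.
The proofs combine the projection method with an entropy argument.
\end{abstract}

\section{Introduction}

All graphs and complexes in this paper are finite, and graphs are simple.
For a graph $G$ with $m$ edges, let $\mu_1(G)\ge\mu_2(G)\ge\cdots$ be the eigenvalues of its Laplacian matrix, padded with zeros, and put
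\[
  S_k(G):=\sum_{i=1}^k\mu_i(G).
\]
Bai \cite{Bai} proved the Grone--Merris conjecture, which bounds $S_k(G)$ by means of the degree sequence.
Brouwer \cite{BH} proposed a bound in terms of $m$ alone, and this is now a theorem.

\begin{theorem}[Kothari and Tudose \cite{KT}]\label{thm-1-1}
Every graph $G$ with $m$ edges satisfies $S_k(G)\le m+\binom{k+1}{2}$ for all $k\ge1$.
\end{theorem}

Equality holds exactly for the threshold graphs with clique number $k+1$.
This was conjectured by Li and Guo \cite{LG}, and proved by Cui and Chen \cite{CC} and by Cai, Chen, Yang and Zhang \cite{CCYZ}.
Hence the largest value of $S_k$ over graphs with $m$ edges is $\min\{2m,\,m+\binom{k+1}2\}$.
We consider the same extremal problem in higher dimensions.

Let $X$ be an $r$-dimensional simplicial complex.
We call its $r$-faces \emph{facets}, and their $(r-1)$-faces \emph{ridges}.
No other faces play a role, so we identify $X$ with its family of facets and write $m=|X|$.
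The \emph{degree} $d_\rho$ of a ridge $\rho$ is the number of facets containing it.
The boundary matrix $B$ has rows indexed by ridges and columns indexed by facets.
Its $(\rho,\sigma)$ entry is the usual sign $\pm1$ if $\rho\subset\sigma$, and $0$ otherwise.
The (upper) Laplacian of $X$ is
\[
  L(X)=BB^{\mathsf T},
\]
and $\mu_i(X)$ and $S_k(X)$ are defined as for graphs.
The trace of $L(X)$ is $(r+1)m$.
The \emph{complete} complex on $n$ vertices has all $(r+1)$-subsets as facets.
Its only nonzero eigenvalue is $n$, with multiplicity $\binom{n-1}{r}$; see \cite{DR}.

The extension of the Grone--Merris conjecture proposed by Duval and Reiner \cite{DR} was recently disproved \cite{Huang,ZSF}.
For Brouwer's inequality, the following two extensions have been put forward.

\begin{conjecture}[Abebe \cite{Abebe}]\label{cj-1-2}
Every $r$-dimensional complex $X$ with $m$ facets satisfies $S_k(X)\le rm+\binom{k+r}{r+1}$.
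\end{conjecture}

\begin{conjecture}[Lew \cite{Lew}]\label{cj-1-3}
Every $r$-dimensional complex $X$ with $m$ facets satisfies $S_k(X)\le m+\binom k2+rk$.
\end{conjecture}

Lew \cite{Lew} proved that $S_k(X)\le m+\binom{(r+1)k}{2}$.
Zhang, Song and Fan \cite{ZSF} obtained another bound by applying Theorem~\ref{thm-1-1} to links.
All these bounds, proved or conjectured, contain a term of order at least $k^2$.
When $m=o(k^2)$ they are therefore weaker than the trivial bound $(r+1)m$.
For $r\geq 2$, this is the range in which the complete complexes and the cones over them lie.

To see what should happen in this range, rewrite Theorem~\ref{thm-1-1} as $\sum_{i>k}\mu_i(G)\ge m-\binom{k+1}2$.
Here $\binom{k+1}{2}$ is the largest number of edges in a graph whose Laplacian has rank $k$.
The corresponding bound in dimension $r$ is the rank form of the Kruskal--Katona theorem, which follows from the work of Bj\"orner and Kalai \cite{BK}:
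if $L(X)$ has rank $\binom yr$ with $y\ge r$ real, then $m\le\binom{y+1}{r+1}$.
Our first result says that each facet beyond this bound contributes at least $1$ to the remaining eigenvalues, just as in a graph.

\begin{theorem}\label{thm-1-4}
For every $r\ge2$ there is an integer $k_0(r)$ with the following property.
Let $k\ge k_0(r)$, and define the real number $y\ge r$ by $k=\binom yr$.
Then every $r$-dimensional complex $X$ with $m$ facets satisfies
\begin{equation}\label{eq-1-1}
  S_k(X)\le rm+\binom{y+1}{r+1},
  \qquad\text{that is,}\qquad
  \sum_{i>k}\mu_i(X)\ge m-\binom{y+1}{r+1}.
\end{equation}
Equality holds if and only if $y$ is an integer and $X$ is the complete complex on $y+1$ vertices.
\end{theorem}

Thus the term of order $k^{r+1}$ in Conjecture~\ref{cj-1-2} can be replaced by an exact term of order $k^{1+1/r}$.
With this term, the coefficient $r$ cannot be lowered (see Lemma~\ref{lm-3-3} with $j=r-1$).
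Brouwer's inequality is invariant under taking complements, but \eqref{eq-1-1} is not.
Its complementary form is a second sharp inequality, in which $m$ has coefficient $1$.

\begin{corollary}\label{cor-1-5}
Let $r$, $k$ and $y$ be as in Theorem~\ref{thm-1-4}, and suppose that $l:=\binom{n-1}{r}-k\ge1$.
Then every $r$-dimensional complex $X$ with $m$ facets on a set of $n$ vertices satisfies
\[
  S_l(X)\le m+nl-\binom{n}{r+1}+\binom{y+1}{r+1}.
\]
Equality holds if and only if $y$ is an integer and $X$ consists of all $(r+1)$-sets meeting a fixed set of $n-y-1$ vertices.
\end{corollary}

Our second result covers the whole range $m\le k^2/2$.
Let $\Sigma_r(m,k)$ be the maximum of $S_k(X)$ over all $r$-dimensional complexes with $m$ facets, and put
\[
  \varphi_j(k):=\frac{(j!)^{1/j}}{j+1}\,k^{1+1/j}\qquad(j\ge1).
\]
Note that $\varphi_1(k)=k^2/2$, and that $\binom{y+1}{j+1}\sim\varphi_j(k)$ when $k=\binom yj\to\infty$.

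\begin{theorem}\label{thm-1-6}
Fix $r\ge2$ and let $k\to\infty$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For $2\le j\le r$ we have, uniformly in $m$,
\begin{equation}\label{eq-1-2}
  \Sigma_r(m,k)\le jm+(1+o(1))\varphi_j(k).
\end{equation}
If $\varphi_j(k)\le m=o(\varphi_{j-1}(k))$, then $\Sigma_r(m,k)=jm+(1+o(1))\varphi_j(k)$.
\item Uniformly for $1\le m\le k^2/2$,
\[
  \Sigma_r(m,k)=(1+o(1))\min\Bigl\{(r+1)m,\ \min_{2\le j\le r}\bigl(jm+\varphi_j(k)\bigr)\Bigr\}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}\label{rm-1-7}
We do not know whether \eqref{eq-1-1} holds for $k<k_0(r)$.
Since $S_k$ is nondecreasing in $k$, it does hold for all $k$ up to an additive constant depending on $r$.
We also make no claim about Conjecture~\ref{cj-1-3}, which corresponds to the remaining slope $j=1$ and to $m>k^2/2$.
The proofs of \eqref{eq-1-1} and \eqref{eq-1-2} never use the signs in $B$, so both bounds hold for the signless Laplacian as well.
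\end{remark}

Theorem~\ref{thm-1-4} and Corollary~\ref{cor-1-5} are proved in Section~2, and Theorem~\ref{thm-1-6} in Section~3.

\section{Proof of Theorem~\ref{thm-1-4}}

The letters $\sigma$ and $\rho$ always denote a facet and a ridge, and logarithms are natural.
Write $L=L(X)$, and let $D$ be the diagonal matrix of ridge degrees.
Two distinct ridges lie in at most one common facet.
Hence row $\rho$ of $L$ has diagonal entry $d_\rho$ and exactly $rd_\rho$ other nonzero entries, each equal to $\pm1$.
By the Cauchy--Schwarz inequality, every vector $z$ satisfies
\begin{equation}\label{eq-2-1}
  z^{\mathsf T}Lz=\sum_\sigma\Bigl(\sum_{\rho\subset\sigma}B_{\rho\sigma}z_\rho\Bigr)^2\le(r+1)\,z^{\mathsf T}Dz.
\end{equation}

Let $P$ be the orthogonal projection onto the span of orthonormal eigenvectors of $L$ for its $k$ largest eigenvalues.
If there are fewer than $k$ ridges, take $P=I$.
For each ridge $\rho$, define
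\[
  p_\rho:=P_{\rho\rho}\qquad\text{and}\qquad a_\rho:=\frac{(LP)_{\rho\rho}}{d_\rho}.
\]
The next lemma contains all the spectral information that we need.

\begin{lemma}\label{lm-2-1}
The following statements hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $0\le a_\rho\le1$, $\sum_\rho p_\rho\le k$, and $S_k(X)=\sum_\rho d_\rho a_\rho=\sum_\sigma\sum_{\rho\subset\sigma}a_\rho$.
\item $a_\rho\le p_\rho+\sqrt{rp_\rho(1-p_\rho)/d_\rho}$, and $p_\rho\ge a_\rho^2d_\rho/(d_\rho+r)$.
\item $\sum_\rho a_\rho\le(r+1)k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The matrices $LP$ and $L-LP$ are positive semi-definite, $\tr P\le k$, and $\tr(LP)=S_k(X)$. This gives (i).

From $P^2=P$ we get $\sum_{\rho'\ne\rho}P_{\rho'\rho}^2=p_\rho(1-p_\rho)$. Therefore
\[
  d_\rho(a_\rho-p_\rho)=\sum_{\rho'\ne\rho}L_{\rho\rho'}P_{\rho'\rho}\le\sqrt{rd_\rho\,p_\rho(1-p_\rho)},
\]
which is the first part of (ii).
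The second part follows from it, because $\sqrt{p}+\sqrt{(1-p)r/d}\le\sqrt{1+r/d}$ for $0\le p\le1$.

Since $P$ commutes with $L$, we have $\sum_\rho a_\rho=\tr(D^{-1}LP)=\tr(PL^{1/2}D^{-1}L^{1/2})$.
The matrix $L^{1/2}D^{-1}L^{1/2}$ has the same eigenvalues as $D^{-1/2}LD^{-1/2}$, and these are at most $r+1$ by \eqref{eq-2-1}.
This gives (iii).
\end{proof}

Give each facet the weight
\[
  w_\sigma:=1-\sum_{\rho\subset\sigma}(1-a_\rho).
\]
By Lemma~\ref{lm-2-1}(i),
\begin{equation}\label{eq-2-2}
  \sum_\sigma w_\sigma=S_k(X)-rm\qquad\text{and}\qquad w_\sigma\le\prod_{\rho\subset\sigma}a_\rho\le\min_{\rho\subset\sigma}a_\rho.
\end{equation}
Until the end of the proof of Theorem~\ref{thm-1-4}, we assume that $k=\binom yr\ge k_0(r)$ and
\begin{equation}\label{eq-2-3}
  S_k(X)\ge rm+\binom{y+1}{r+1}.
\end{equation}
We shall show that $X$ is then the complete complex on $y+1$ vertices.

Let $X^+$ be the set of facets of positive weight, and let $\mathcal R^+$ be the set of their ridges.
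For $\rho\in\mathcal R^+$, let $N(\rho)$ be the set of vertices $v$ with $\rho\cup\{v\}\in X^+$. Put
\[
  Z:=\sum_{\sigma\in X^+}w_\sigma,\qquad
  W_\rho:=\sum_{\sigma\in X^+,\ \sigma\supset\rho}w_\sigma,\qquad
  b_\rho:=\frac{W_\rho}{d_\rho}.
\]
Then $0<b_\rho\le a_\rho$ by \eqref{eq-2-2}.
By \eqref{eq-2-3}, there is a real number $x\ge y+1$ with $Z=\binom{x}{r+1}$, and so
\begin{equation}\label{eq-2-4}
  k\le\binom{x-1}{r}=\frac{(r+1)Z}{x}.
\end{equation}
By choosing $k_0(r)$ large we may, and always do, assume that $x$ is sufficiently large in terms of $r$. Set
\[
  \eps:=\frac rx,\qquad \theta:=1-\eps,\qquad
  \gamma:=\Bigl(\sum_{i=0}^r\frac{x-r}{x-i}\Bigr)^{-1},\qquad \nu:=(r+1)(1-\gamma).
\]
We have $\gamma\ge1/(r+1)$, and expanding the sum gives $\nu=r-\eps/2+O(\eps^2)$. As $r\ge2$, it follows that
\begin{equation}\label{eq-2-5}
  1.9\le\nu\le r\qquad\text{and}\qquad 2-\nu\le0.51\eps.
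\end{equation}

Now choose $\sigma\in X^+$ at random with probability $w_\sigma/Z$.
List its vertices in uniformly random order as $V_0,\dots,V_r$, and let $\rho=\{V_0,\dots,V_{r-1}\}$.
A given ridge in $\mathcal R^+$ is then chosen with probability $W_\rho/((r+1)Z)$.
The symbol $\E$ refers to this experiment.
Let $\chi_\rho=1$ if $d_\rho\le\sqrt x$, and $\chi_\rho=0$ otherwise.

Without its last term, the next lemma is a weighted form of the entropy proof of the Kruskal--Katona theorem by Chao and Yu \cite{CY1}.
The last term is a gain from ridges of small degree, and it comes from Lemma~\ref{lm-2-1}(iii).

\begin{lemma}\label{lm-2-2}
We have
\[
  \E\log\frac{W_\rho}{x-r}\le(1-\gamma)\,\E\log w_\sigma-\frac{\theta\log x}{3(r+1)}\,\E\chi_\rho.
\]
\end{lemma}

\begin{proof}
For $0\le i\le r$, let $\pi_i$ be the conditional law of $V_i$ given $V_0,\dots,V_{i-1}$, and let $h_i:=-\E\log\pi_i(V_i)$ be the conditional entropy.
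By symmetry, $h_i=-\E\log\pi_i(V_t)$ for every $t\ge i$.
The chain rule and the identity $\pi_r(V_r)=w_\sigma/W_\rho$ give
\begin{equation}\label{eq-2-6}
  \sum_{i=0}^rh_i=\sum_{i=0}^r\log(x-i)-\E\log w_\sigma
  \qquad\text{and}\qquad h_r=\E\log W_\rho-\E\log w_\sigma.
\end{equation}

Let $i<r$. Applying Jensen's inequality conditionally on $V_0,\dots,V_{r-1}$, we obtain
\[
  h_r-h_i=\E\log\frac{\pi_i(V_r)}{\pi_r(V_r)}\le\E\log\pi_i(N(\rho)).
\]
The set $N(\rho)$ is disjoint from $\rho$, so
\begin{equation}\label{eq-2-7}
  \pi_i(N(\rho))\le1-\sum_{t=i}^{r-1}\pi_i(V_t).
\end{equation}
The function $\log(1-\sum_te^{s_t})$ is concave in the variables $s_t$.
Jensen's inequality with $s_t=\log\pi_i(V_t)$ now yields $h_r-h_i\le\log(1-(r-i)e^{-h_i})$, that is,
\begin{equation}\label{eq-2-8}
  e^{h_i}\ge e^{h_r}+r-i.
\end{equation}

We can do better for $i=0$. By \eqref{eq-2-2}, Lemma~\ref{lm-2-1}(iii) and \eqref{eq-2-4}, every vertex $v$ satisfies
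\[
  \pi_0(v)\le\frac1{(r+1)Z}\sum_{\sigma\ni v}a_{\sigma\setminus\{v\}}\le\frac kZ\le\frac{r+1}{x}.
\]
If $\chi_\rho=1$, then $\pi_0(N(\rho))\le(r+1)/\sqrt x$, while the right-hand side of \eqref{eq-2-7} is at least $1/2$.
So for $i=0$ we may multiply that right-hand side by $x^{-\chi_\rho/3}$.
With $\delta:=\E\chi_\rho$, the argument above then gives
\begin{equation}\label{eq-2-9}
  e^{h_0}\ge x^{\delta/3}e^{h_r}+r.
\end{equation}

The function $s\mapsto\log(e^s+r-i)$ is convex, so it lies above its tangent at $s=\log(x-r)$.
Hence \eqref{eq-2-8} implies
\[
  h_i\ge\log(x-i)+\frac{x-r}{x-i}\bigl(h_r-\log(x-r)\bigr)\qquad(0\le i\le r),
\]
and by \eqref{eq-2-9} we may add $\frac13\theta\delta\log x$ to the right-hand side when $i=0$.
Summing over $i$ and using \eqref{eq-2-6}, we get
\[
  -\E\log w_\sigma\ge\frac1\gamma\Bigl(\E\log\frac{W_\rho}{x-r}-\E\log w_\sigma\Bigr)+\frac{\theta\delta\log x}{3}.
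\]
Multiplying by $\gamma$ and using $\gamma\ge1/(r+1)$ proves the lemma.
\end{proof}

For $\rho\in\mathcal R^+$, define
\[
  \ell_\rho:=\begin{cases}\log a_\rho&\text{if }a_\rho\ge x^{-r-3},\\ \log(2W_\rho)&\text{otherwise,}\end{cases}
  \qquad\qquad
  G_\rho:=\frac{xp_\rho}{W_\rho}+\theta\log\frac{W_\rho}{x-r}-1,
\]
and
\[
  R_\rho:=G_\rho-\theta\nu\ell_\rho-0.9\eps\bigl[(1-b_\rho)-(r+1)(1-a_\rho)\bigr]+\frac{\log x}{4(r+1)}\,\chi_\rho.
\]
We show that $R_\rho$ is nonpositive on average, but nonnegative at every ridge.

\begin{lemma}\label{lm-2-3}
We have
\[
  \E R_\rho\le\frac{x}{(r+1)Z}\sum_{\rho\in\mathcal R^+}p_\rho-1.
\]
\end{lemma}

\begin{proof}
We first check that $\log w_\sigma\le\sum_{\rho\subset\sigma}\ell_\rho$ for every $\sigma\in X^+$.
If all ridges of $\sigma$ satisfy $a_\rho\ge x^{-r-3}$, this is \eqref{eq-2-2}.
Suppose instead that $a_{\rho_0}<x^{-r-3}$ for some $\rho_0\subset\sigma$.
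Since $w_\sigma>0$, the other ridges of $\sigma$ satisfy $\sum_{\rho\ne\rho_0}(1-a_\rho)<a_{\rho_0}<1/2$.
Hence $\prod_{\rho\ne\rho_0}a_\rho>1/2$, and in particular $\ell_\rho=\log a_\rho$ for each of them.
Thus $w_\sigma\le W_{\rho_0}\le2W_{\rho_0}\prod_{\rho\ne\rho_0}a_\rho$, as needed.

It follows that $\E\log w_\sigma\le(r+1)\E\ell_\rho$. Lemma~\ref{lm-2-2} and $\theta^2\ge3/4$ now give
\begin{equation}\label{eq-2-10}
  \E\Bigl[\theta\log\frac{W_\rho}{x-r}-\theta\nu\ell_\rho+\frac{\log x}{4(r+1)}\,\chi_\rho\Bigr]\le0.
\end{equation}
Next, the Cauchy--Schwarz inequality shows that
\[
  \E[w_\sigma\mid\rho]=\frac1{W_\rho}\sum_{\sigma\in X^+,\ \sigma\supset\rho}w_\sigma^2\ge\frac{W_\rho}{d_\rho}=b_\rho.
\]
Therefore
\begin{equation}\label{eq-2-11}
  \E(1-b_\rho)\ge\E(1-w_\sigma)=(r+1)\,\E(1-a_\rho).
\end{equation}
Finally, $\E[xp_\rho/W_\rho]=\frac{x}{(r+1)Z}\sum_{\rho\in\mathcal R^+}p_\rho$.
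Together with \eqref{eq-2-10} and \eqref{eq-2-11}, this proves the lemma.
\end{proof}

\begin{lemma}\label{lm-2-4}
Every $\rho\in\mathcal R^+$ satisfies $R_\rho\ge0$. If $R_\rho=0$, then $a_\rho=1$ and $W_\rho=d_\rho=x-r$.
\end{lemma}

\begin{proof}
We omit the subscript $\rho$ and distinguish three cases.

\textbf{Case 1.} $a\ge0.99$.

Put $u:=W/((x-r)a^2)$ and $c:=b/a^2$, so that $0<c\le1/a<1.02$.
By Lemma~\ref{lm-2-1}(ii),
\[
  \frac{xp}{W}\ge\frac{xa^2}{W+rb}=\frac1{\theta u+\eps c}.
\]
Hence $G\ge g+2\theta\log a$, where
\[
  g:=\frac1{\theta u+\eps c}+\theta\log u-1.
\]
We claim that
\begin{equation}\label{eq-2-12}
  g\ge\eps(1-c)-9\eps^2(1-c)^2,\quad\text{with strict inequality if }u\ne1.
\end{equation}

Suppose first that $|u-1|>0.1$.
Since $\eps c=r\theta u/d\le ru$, we have $g\ge\frac1{(r+1)u}+\log u-1\geq 1$ whenever $u$ is smaller than a suitable constant $u_0(r)\in(0,1)$.
If $u\ge10$, then $g\ge\theta\log10-1\ge1$.
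On the interval $[u_0(r),10]$, the function $g$ converges uniformly to $1/u+\log u-1$ as $x\to\infty$, and this limit is positive for $u\neq 1$.
So $g$ is at least a positive constant depending only on $r$. This constant exceeds $\eps$, and \eqref{eq-2-12} holds.

Suppose next that $|u-1|\le0.1$, and put $s:=\theta(u-1)+\eps(c-1)$. Then $\theta u+\eps c=1+s$, and
\[
  g=\eps(1-c)+\frac{s^2}{1+s}-\theta(u-1-\log u).
\]
Here $0<1+s\le1.11$ and $u-1-\log u\le0.55(u-1)^2$.
The inequality $(\alpha+\beta)^2\ge0.9\alpha^2-9\beta^2$ gives $s^2\ge0.9\theta^2(u-1)^2-9\eps^2(1-c)^2$. Hence
\[
  g\ge\eps(1-c)+0.2(u-1)^2-9\eps^2(1-c)^2,
\]
which finishes the proof of \eqref{eq-2-12}.

Now $1-c=[(1-b)-(1-a^2)]/a^2$ and $0\le1-a^2\le2(1-a)\le2(1-b)$. Therefore
\[
  1-c\ge(1-b)-2.05(1-a)\qquad\text{and}\qquad(1-c)^2\le|1-c|\le2.05(1-b).
\]
As $\eps$ is small, \eqref{eq-2-12} implies $g\ge\eps[0.95(1-b)-2.05(1-a)]$.
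By \eqref{eq-2-5} and $\log(1/a)\le(1-a)/a$, we also have $\theta(2-\nu)\log a\ge-0.52\eps(1-a)$.
Since $0.9(r+1)\ge2.7$, we conclude that
\[
  R\ge\eps\bigl[0.05(1-b)+0.13(1-a)\bigr]\ge0.
\]
If $R=0$, then $a=b=1$, and $u=1$ by \eqref{eq-2-12}. This means that $W=d=x-r$.

\textbf{Case 2.} $x^{-r-3}\le a<0.99$.

Lemma~\ref{lm-2-1}(ii) shows that $p>0$. Applying $t\ge1+\log t$ with $t=xp/(\theta W)$, we obtain
\[
  G\ge\theta\log p-\eps-2\theta\log\theta\ge\theta\log p,
\]
because $-2\theta\log\theta\ge2\theta\eps\ge\eps$. Consequently,
\begin{equation}\label{eq-2-13}
  R\ge\theta\log\frac{p}{a^\nu}-0.9\eps+\frac{\log x}{4(r+1)}\,\chi.
\end{equation}
By \eqref{eq-2-5}, we have $a^{2-\nu}\ge x^{-(r+3)\eps}\ge1/2$.

If $d\le\sqrt x$, then $p\ge a^2/(r+1)\ge a^\nu/(2r+2)$, and the last term of \eqref{eq-2-13} makes $R$ positive.

If $d>\sqrt x$ and $p\ge0.995a$, then $p/a^\nu\ge0.995\cdot0.99^{-0.9}>1.003$, so $R>0$.

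If $d>\sqrt x$ and $p<0.995a$, then Lemma~\ref{lm-2-1}(ii) gives $0.005a\le\sqrt{rp}\,x^{-1/4}$.
Hence $p\ge a^2\sqrt x/(40000r)\ge2a^\nu$, and again $R>0$.

\textbf{Case 3.} $a<x^{-r-3}$.

Each facet of $X^+$ through $\rho$ has another ridge $\rho'$ with $a_{\rho'}>1/2$, and different facets give different ridges $\rho'$.
By Lemma~\ref{lm-2-1}(iii) and \eqref{eq-2-4}, there are at most $2(r+1)k\le x^{r+1}$ such facets.
Each has weight at most $a$, so $W\le x^{-2}$.
Using $G\ge\theta\log(W/x)-1$ and \eqref{eq-2-5}, we get
\[
  R\ge\theta\Bigl[(\nu-1)\log\frac1W-\log x-\nu\log2\Bigr]-2\ge\theta\,(0.8\log x-r)-2>0.
\]
This was the last case.
\end{proof}

With these lemmas in hand, we can prove the theorem.

\begin{proof}[Proof of Theorem~\ref{thm-1-4}]
If $y$ is an integer, then the Laplacian of the complete complex on $y+1$ vertices has rank $k$.
Its eigenvalue sum is therefore $S_k=(r+1)m=rm+\binom{y+1}{r+1}$.
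It remains to show that no other complex satisfies \eqref{eq-2-3}.

Assume \eqref{eq-2-3}. By Lemmas~\ref{lm-2-3} and~\ref{lm-2-4}, Lemma~\ref{lm-2-1}(i) and \eqref{eq-2-4},
\[
  0\le\E R_\rho\le\frac{x}{(r+1)Z}\sum_{\rho\in\mathcal R^+}p_\rho-1\le\frac{k}{\binom{x-1}{r}}-1\le0.
\]
So equality holds throughout.
In particular $x=y+1$, and every ridge outside $\mathcal R^+$ has $p_\rho=0$, hence $a_\rho=0$ by Lemma~\ref{lm-2-1}(ii).
Moreover, Lemma~\ref{lm-2-4} gives $W_\rho=d_\rho=x-r$ for every $\rho\in\mathcal R^+$.
Thus $x$ is an integer, and every facet containing a ridge of $\mathcal R^+$ has weight $1$.

A facet outside $X^+$ has no ridge in $\mathcal R^+$, so its weight is $-r$.
But \eqref{eq-2-2} and \eqref{eq-2-3} give $\sum_{\sigma\in X}w_\sigma\ge Z$, so there is no such facet.
Hence $X=X^+$ and $m=Z=\binom{x}{r+1}$.

Let $n$ be the number of vertices covered by the facets.
Let $\tau$ be a face with $i\le r$ vertices, and choose a ridge $\rho\supseteq\tau$.
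Each of the $x-i$ vertices of $(\rho\cup N(\rho))\setminus\tau$ extends $\tau$ to a larger face.
Counting ordered facets, we find that
\[
  x(x-1)\cdots(x-r)=(r+1)!\,m\ge n(x-1)\cdots(x-r).
\]
Hence $n\le x$, and $X$ is the complete complex on $x=y+1$ vertices.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-1-5}]
Let $\overline X$ consist of the $(r+1)$-subsets of the vertex set that are not facets of $X$.
Index both Laplacians by all $r$-subsets, adding zero rows and columns where necessary.
Then $L(X)+L(\overline X)$ is the Laplacian of the complete complex.
It equals $n$ times an orthogonal projection of rank $\binom{n-1}{r}=k+l$, whose image contains the images of both summands. Therefore
\[
  S_l(X)=nl-\sum_{i>k}\mu_i(\overline X).
\]
Now apply Theorem~\ref{thm-1-4} to $\overline X$, which has $\binom n{r+1}-m$ facets.
(If it has none, then \eqref{eq-1-1} is trivially strict.)
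\end{proof}

\section{Proof of Theorem~\ref{thm-1-6}}

A \emph{joint} of a family of lines in $\R^{i+1}$ is a point lying on $i+1$ of the lines whose directions are linearly independent.
We use the following sharp form of the joints theorem.

\begin{theorem}[Yu and Zhao \cite{YZ}]\label{thm-3-1}
For $i\ge2$, any $N$ lines in $\R^{i+1}$ have at most $\varphi_i(N)$ joints.
\end{theorem}

For a set $K$ of ridges, let $J_i(K)$ be the number of facets having at least $i+1$ ridges in $K$. In particular, $J_{r+1}(K)=0$.
The passage from joints to such partial shadows, used in part (i) below, is due to Chao and Yu \cite{CY2}.

\begin{lemma}\label{lm-3-2}
Let $2\le i\le r$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every set $K$ of ridges satisfies $J_i(K)\le\varphi_i(|K|)$.
\item Let $T$ range over the sets of $i+1$ ridges that lie in a common facet. Then
\[
  \sum_T\prod_{\rho\in T}a_\rho^{1/i}\le\bigl((r+1)!\,k\bigr)^{1+1/i}.
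\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Represent the vertices by hyperplanes in general position in $\R^{r+1}$.
Taking intersections turns ridges into lines and facets into distinct points.
The $r+1$ lines given by the ridges of a facet pass through its point and have independent directions.
A generic linear map to $\R^{i+1}$ keeps the points distinct, and keeps any $i+1$ of these $r+1$ directions independent.
The facets counted by $J_i(K)$ then become distinct joints of at most $|K|$ lines, and Theorem~\ref{thm-3-1} applies.

(ii) The ridges in $T$ intersect in a set $A$ of $r-i$ vertices.
For each such $A$, let $g_A(v_1,\dots,v_i):=a_\rho$ if $\rho=A\cup\{v_1,\dots,v_i\}$ is a ridge, and $g_A(v_1,\dots,v_i):=0$ otherwise.
By the functional form of the Loomis--Whitney inequality \cite{Finner}, the sets $T$ with intersection $A$ contribute at most
\[
  \sum_{v_0,\dots,v_i}\ \prod_{t=0}^i g_A(v_0,\dots,\widehat{v_t},\dots,v_i)^{1/i}
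  \le\Bigl(\sum_{v_1,\dots,v_i}g_A(v_1,\dots,v_i)\Bigr)^{1+1/i}.
\]
The sums in parentheses add up, over all $A$, to at most $i!\binom ri\sum_\rho a_\rho$.
By Lemma~\ref{lm-2-1}(iii) this is at most $(r+1)!\,k$, and (ii) follows.
\end{proof}

The lower bounds come from iterated cones over complete complexes.
For $1\le j\le r$, let $\psi_j(k):=\binom n{j+1}$, where $n$ is the largest integer with $\binom{n-1}{j}\le k$.
Then $\psi_j(k)\sim\varphi_j(k)$ as $k\to\infty$.

\begin{lemma}\label{lm-3-3}
For $1\le j\le r$, we have $\Sigma_r(m,k)\ge(j+1)\min\{m,\psi_j(k)\}$.
\end{lemma}

\begin{proof}
Adding facets never decreases $S_k$, so we may assume that $m\le\psi_j(k)=\binom{n}{j+1}$.
Take a $j$-dimensional complex $Y$ with $m$ facets on $n$ vertices, and a set $A$ of $r-j$ new vertices.
Let $X:=\{A\cup\tau:\tau\in Y\}$.
If the vertices of $A$ are ordered first, then the rows of $B$ indexed by ridges containing $A$ form $\pm B'$, where $B'$ is the boundary matrix of $Y$.
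Hence $B^{\mathsf T}B-B'^{\mathsf T}B'$ is positive semi-definite, and $S_k(X)\ge S_k(Y)$.
Since $L(Y)$ has rank at most $\binom{n-1}{j}\le k$, we have $S_k(Y)=\tr L(Y)=(j+1)m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-1-6}]
We first prove \eqref{eq-1-2}.
Let $X$ have $m$ facets, put $M:=\log k$, and split the ridges into three classes:
\[
  \mathcal A:=\{\rho:d_\rho\le M^2\},\qquad
  \mathcal B:=\{\rho\notin\mathcal A:a_\rho\le1/M\},\qquad
  \mathcal C:=\{\rho\notin\mathcal A:a_\rho>1/M\}.
\]
If $\rho\in\mathcal C$ and $p_\rho<a_\rho$, then Lemma~\ref{lm-2-1}(ii) gives $a_\rho-p_\rho\le\sqrt{ra_\rho}/M\le a_\rho\sqrt{r/M}$.
Together with parts (i) and (iii) of that lemma, this yields
\begin{equation}\label{eq-3-1}
  \sum_{\rho\in\mathcal C}a_\rho\le(1+o(1))k
  \qquad\text{and}\qquad
  \sum_{\rho\in\mathcal A}d_\rho a_\rho\le(r+1)M^2k=o(\varphi_j(k)).
\end{equation}

Form a random set $K$ by including each $\rho\in\mathcal B\cup\mathcal C$ independently with probability $a_\rho$.
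From now on, $\E$ refers to the choice of $K$.
Let $n_\sigma$ be the number of ridges of $\sigma$ that lie in $K$. By Lemma~\ref{lm-2-1}(i) and \eqref{eq-3-1},
\begin{equation}\label{eq-3-2}
  S_k(X)-jm=\sum_{\rho\in\mathcal A}d_\rho a_\rho+\E\sum_\sigma(n_\sigma-j)
  \le o(\varphi_j(k))+\E\sum_\sigma\max\{n_\sigma-j,0\}.
\end{equation}
Let $U$ be the number of sets $T\subseteq K$ of $j+1$ ridges that lie in a common facet and satisfy $T\cap\mathcal B\ne\varnothing$.
Treating the facets with $n_\sigma=j+1$ and with $n_\sigma\ge j+2$ separately, we obtain
\begin{equation}\label{eq-3-3}
  \sum_\sigma\max\{n_\sigma-j,0\}\le J_j(K\cap\mathcal C)+U+rJ_{j+1}(K).
\end{equation}

A sum $\xi$ of independent indicator variables with mean $\kappa$ satisfies $\E\xi^2\le\kappa^2+\kappa$, and hence $\E\xi^t\le(\kappa+1)^t$ for $1\le t\le2$.
So Lemma~\ref{lm-3-2}(i), \eqref{eq-3-1} and Lemma~\ref{lm-2-1}(iii) give
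\[
  \E J_j(K\cap\mathcal C)\le(1+o(1))\varphi_j(k)
  \qquad\text{and}\qquad
  \E J_{j+1}(K)=O\bigl(k^{1+1/(j+1)}\bigr)=o(\varphi_j(k)).
\]
If $T$ meets $\mathcal B$, then $\prod_{\rho\in T}a_\rho\le M^{-(1-1/j)}\prod_{\rho\in T}a_\rho^{1/j}$.
Since $j\ge2$, Lemma~\ref{lm-3-2}(ii) shows that $\E U=o(\varphi_j(k))$.
All these estimates are uniform in $X$, so \eqref{eq-1-2} follows from \eqref{eq-3-2} and \eqref{eq-3-3}.

Now suppose that $\varphi_j(k)\le m=o(\varphi_{j-1}(k))$.
Choose $k'=o(k)$ with $\psi_{j-1}(k')\ge m$, and put $m':=\min\{m,\psi_j(k-k')\}$. Then $m'\sim\varphi_j(k)$.
Taking a disjoint union of two complexes from Lemma~\ref{lm-3-3}, we get
\[
  \Sigma_r(m,k)\ge\Sigma_r(m',k-k')+\Sigma_r(m-m',k')\ge(j+1)m'+j(m-m')=jm+m'.
\]
This proves (i).

The upper bound in (ii) follows from (i) and the trace bound.
For the lower bound, consider a sequence of pairs $(m,k)$ with $1\le m\le\varphi_1(k)$ and $k\to\infty$.
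If $m\le\varphi_r(k)$, then Lemma~\ref{lm-3-3} gives $\Sigma_r(m,k)\ge(1-o(1))(r+1)m$.
So, after passing to a subsequence, we may assume that $\varphi_j(k)\le m\le\varphi_{j-1}(k)$ for a fixed $j\in\{2,\dots,r\}$, and that $m/\varphi_{j-1}(k)$ converges.
If the limit is zero, then (i) applies.
Otherwise $\varphi_j(k)=o(m)$, and Lemma~\ref{lm-3-3} with $j-1$ in place of $j$ gives
\[
  \Sigma_r(m,k)\ge(1-o(1))\,jm=(1-o(1))\bigl(jm+\varphi_j(k)\bigr).
\]
This proves (ii).
\end{proof}

\textbf{Note.}
Reducing an eigenvalue sum to inequalities for the entries of a projection is the approach of Kothari and Tudose \cite{KT}.
Eigenvalue sums of complexes were earlier compared with ridge degrees by Lew \cite{Lew}, and inequality \eqref{eq-2-8} is due to Chao and Yu \cite{CY1}.
Our proofs use neither Theorem~\ref{thm-1-1} nor Bai's theorem.
They need $r\ge2$, and do not give a new proof for graphs.

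\medskip
\textbf{Declaration of AI Use.}
The proofs and the text of this paper were produced by an AI model.

\begin{thebibliography}{99}

\bibitem{Abebe} R. Abebe, A conjectural Brouwer inequality for higher-dimensional Laplacian spectra, arXiv:1907.07541 (2019).

\bibitem{Bai} H. Bai, The Grone--Merris conjecture, Trans. Amer. Math. Soc. 363 (2011) 4463--4474.

\bibitem{BK} A. Bj\"orner, G. Kalai, An extended Euler--Poincar\'e theorem, Acta Math. 161 (1988) 279--303.

\bibitem{BH} A.E. Brouwer, W.H. Haemers, Spectra of Graphs, Springer, New York, 2012.

\bibitem{CCYZ} D. Cai, Z. Chen, J. Yang, X.-D. Zhang, The equality cases for the Laplacian conjecture of Brouwer, arXiv:2607.03388 (2026).

\bibitem{CY1} T.-W. Chao, H.-H.H. Yu, Kruskal--Katona-type problems via the entropy method, arXiv:2307.15379 (2023).

\bibitem{CY2} T.-W. Chao, H.-H.H. Yu, Tight bound and structural theorem for joints, arXiv:2307.15380 (2023).

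\bibitem{CC} Y. Cui, X. Chen, Characterizing the equality case in Brouwer's inequality for Laplacian eigenvalues, arXiv:2607.17293 (2026).

\bibitem{DR} A.M. Duval, V. Reiner, Shifted simplicial complexes are Laplacian integral, Trans. Amer. Math. Soc. 354 (2002) 4313--4344.

\bibitem{Finner} H. Finner, A generalization of H\"older's inequality and some probability inequalities, Ann. Probab. 20 (1992) 1893--1901.

\bibitem{Huang} J. Huang, The Duval--Reiner conjecture: counterexamples and partial-sum inequalities, arXiv:2607.20051 (2026).

\bibitem{KT} P.K. Kothari, S. Tudose, On Brouwer's Laplacian conjecture, arXiv:2606.12197 (2026).

\bibitem{Lew} A. Lew, Sums of Laplacian eigenvalues and sums of degrees, arXiv:2508.04209 (2025).

\bibitem{LG} W.-J. Li, J.-M. Guo, On the full Brouwer's Laplacian spectrum conjecture, Discrete Math. 345 (2022) 113078.

\bibitem{YZ} H.-H.H. Yu, Y. Zhao, Joints tightened, Amer. J. Math. 145 (2023) 569--583.

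\bibitem{ZSF} H.-Z. Zhang, Y.-M. Song, Y.-Z. Fan, Degree majorization and Laplacian eigenvalue sums for simplicial complexes, arXiv:2607.20910 (2026).

\end{thebibliography}

\end{document}
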